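\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\mathrm d}

\title{\textbf{A short proof of the fundamental solution expansions for parabolic systems with time-dependent random coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Gaussian bounds and two-scale expansions obtained by Pan, Wang, and Xu for fundamental solutions of parabolic systems with space-time stationary random coefficients. Starting from the same corrector estimates, we apply Duhamel's formula once, to a Cauchy problem with smooth data. The expansions of the kernel, its gradient, and its mixed derivative then follow from the Chapman--Kolmogorov identity. No weak-norm estimate or weighted Calder\'on--Zygmund theory is needed. In dimension two, the argument also removes a factor $\ln^{3/4}$ from all three error bounds.
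\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
Let $d\ge2$ and consider the operators
\begin{equation}
\partial_t+\mathcal L_\varepsilon:=\partial_t-\nabla\cdot a(x/\varepsilon,t/\varepsilon^2)\nabla
\quad\text{in }\R^{d+1},\qquad\varepsilon>0,
\end{equation}
where $a$ is a uniformly elliptic random field, stationary in space and time. Pan, Wang, and Xu \cite{PWX} recently proved Gaussian bounds for the fundamental solution, together with annealed two-scale expansions for the kernel and its spatial derivatives. The purpose of this paper is to give a simpler proof of these results. We write the equations in scalar notation, but no maximum principle is used and the proofs cover systems.

For coefficients periodic in space and time, such expansions are due to Geng and Shen \cite{GS20}, following elliptic results such as \cite{KLS}. In the random setting, see \cite{BGO} for elliptic operators and \cite[Chapters 8 and 9]{AKM} for parabolic operators with time-independent coefficients. Large-scale regularity for time-dependent random coefficients was developed in \cite{ABM,BCF}. Under a spectral gap inequality, Geng and Xu \cite{GX} estimated the correctors and flux correctors. Their theorem, quoted below as Lemma \ref{lem:GX}, is the stochastic input of \cite{PWX}, and it is the only quantitative homogenization result that we use.

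The proof in \cite{PWX} adapts the duality method of \cite{GS20}. Duality estimates the error against each deterministic test function, and a weak-norm inequality, proved by a spectral construction, is needed to recover local moments. That proof also uses weighted Calder\'on--Zygmund estimates, smoothing operators, and a decomposition into parabolic annuli for each derivative expansion. We avoid these steps by integrating the two-scale residual directly against the fundamental solution. Expectations then pass through all integrals by the inequalities of Minkowski and H\"older. No result of \cite{PWX} is used.

Several ingredients are borrowed. Our regularity estimate uses the compactness method of Avellaneda and Lin \cite{AL} (see \cite{GS15,JO} for parabolic and random versions), Tartar's test functions \cite{MT}, and a minimal radius in the sense of \cite{GNO}. The passage to Gaussian bounds is the method of Davies \cite{Davies} and Hofmann and Kim \cite{HK}, with random constants at the two endpoints as in \cite{PWX}. The temporal flux corrector enters our expansion as in \cite{GS17}. Replacing the heterogeneous kernel by the homogenized one on a short initial time interval is an idea from \cite[Section 8.6]{AKM}. It is related to Bergstr\"om's proof of the Berry--Esseen theorem \cite{Berg}; see \cite{Alex} for Berry--Esseen estimates based on correctors. Our contribution is to reduce all three expansions to one estimate for smooth data, by a quadratic identity for the error and by factoring the mixed derivative.

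Section \ref{sec:2} contains the corrector bounds and the regularity estimate, and Section \ref{sec:3} the Gaussian bounds. Section \ref{sec:4} treats smooth data. The expansions are deduced in Section \ref{sec:5}.

\subsection{Assumptions and main results}

\noindent
Throughout, the law of $a$ is invariant under translations of $\R^{d+1}$, and
\begin{equation}\label{ell}
\lambda|\xi|^2\le\xi\cdot a(z)\xi,\qquad |a(z)\xi|\le\Lambda|\xi|
\qquad\text{for all }\xi\in\R^d,\ z\in\R^{d+1}.
\end{equation}
We denote expectation by $\langle\cdot\rangle$ and put $\|F\|_p:=\langle|F|^p\rangle^{1/p}$. For $z=(x,t)$, let $Q_r(z):=B_r(x)\times(t-r^2,t+r^2)$ and $Q_r:=Q_r(0)$. We always assume that, for some $\alpha\in(0,1)$,
\begin{equation}\label{reg}
\big\|[a]_{C^{\alpha,\alpha/2}(Q_1)}\big\|_p\le\lambda_2(p)<\infty\qquad\text{for all }p<\infty.
\end{equation}
The quantitative results require the \emph{spectral gap condition}
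\begin{equation}\label{sg}
\big\langle(F-\langle F\rangle)^2\big\rangle\le\lambda_1\Big\langle\int_{\R^{d+1}}\Big(\fint_{Q_1(z)}\Big|\frac{\partial F}{\partial a}\Big|\Big)^2dz\Big\rangle,
\end{equation}
where $\partial F/\partial a$ is the functional derivative. This condition implies ergodicity, since it forces the variance of large space-time averages of smooth local functionals to vanish.

For an ergodic ensemble there are correctors $\phi_j,\phi_j^*$ with stationary, square-integrable, mean-zero gradients such that
\begin{equation}\label{cor}
\partial_t\phi_j=\nabla\cdot a(e_j+\nabla\phi_j),\qquad
-\partial_t\phi_j^*=\nabla\cdot a^*(e_j+\nabla\phi_j^*);
\end{equation}
see \cite[Section 1]{BCF}. The homogenized matrix is given by $\bar ae_j:=\langle a(e_j+\nabla\phi_j)\rangle$. Let $\Gamma_\varepsilon$ and $\Gamma_0$ be the fundamental solutions of $\partial_t+\mathcal L_\varepsilon$ and $\partial_t-\nabla\cdot\bar a\nabla$, that is, the kernels of their solution operators on $L^2(\R^d)$. Set
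\[
K:=\frac{\Lambda^2}{\lambda},\quad \kappa_0:=\frac1{12K},\quad\kappa:=\frac1{24K},\qquad
G^0_T(x):=\frac{e^{-\kappa_0|x|^2/T}}{T^{d/2}},\quad G_T(x):=\frac{e^{-\kappa|x|^2/T}}{T^{d/2}}.
\]
In the following statements $z=(x,t)$, $z'=(y,s)$, $T=t-s>0$, and $z/\varepsilon=(x/\varepsilon,t/\varepsilon^2)$. Kernels are evaluated at $(z;z')$.

\begin{theorem}[Gaussian upper bound]\label{thm:1}
Suppose that the ensemble is ergodic. There is a stationary random field $\mathcal C_*\ge1$, almost surely finite at every point, such that almost surely
\begin{equation}\label{quenched}
|\nabla_x^b\nabla_y^{b'}\Gamma_\varepsilon|\lesssim_{\lambda,\Lambda,d,\alpha}
\mathcal C_*(z/\varepsilon)\,\mathcal C_*(z'/\varepsilon)\,T^{-\frac{b+b'}2}G^0_T(x-y)
\end{equation}
for all $z,z'$ and $b,b'\in\{0,1\}$. If \eqref{sg} holds, then $\|\mathcal C_*(z)\|_p\lesssim1$ for all $p<\infty$, and
\begin{equation}\label{annealed}
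\|\nabla_x^b\nabla_y^{b'}\Gamma_\varepsilon\|_p\lesssim T^{-\frac{b+b'}2}G^0_T(x-y).
\end{equation}
\end{theorem}

\begin{theorem}[Kernel and gradient expansions]\label{thm:2}
Suppose that \eqref{sg} holds. For all $p<\infty$ and all $z,z'$,
\begin{equation}\label{exp0}
\|\Gamma_\varepsilon-\Gamma_0\|_p\lesssim\frac{\varepsilon}{\sqrt T}\,G_T(x-y)
\end{equation}
and
\begin{equation}\label{exp1}
\begin{aligned}
&\big\|\nabla_x\Gamma_\varepsilon-(e_i+\nabla\phi_i)(z/\varepsilon)\,\partial_{x_i}\Gamma_0\big\|_p
+\big\|\nabla_y\Gamma_\varepsilon-\partial_{y_j}\Gamma_0\,(e_j+\nabla\phi_j^*)(z'/\varepsilon)\big\|_p\\
&\hspace{6cm}\lesssim\frac{\varepsilon\ln(2+\sqrt T/\varepsilon)}{T}\,G_T(x-y).
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}[Mixed-derivative expansion]\label{thm:3}
Suppose that \eqref{sg} holds, and let
\[
\mathcal E_\varepsilon:=\nabla_x\nabla_y\Gamma_\varepsilon+(e_i+\nabla\phi_i)(z/\varepsilon)\otimes(e_j+\nabla\phi_j^*)(z'/\varepsilon)\,\partial_{x_i}\partial_{x_j}\Gamma_0.
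\]
For all $p<\infty$ and all $z,z'$,
\begin{equation}\label{exp2}
\|\mathcal E_\varepsilon\|_p\lesssim\frac{\varepsilon\ln(2+\sqrt T/\varepsilon)}{T^{3/2}}\,G_T(x-y).
\end{equation}
\end{theorem}

These statements contain the three main theorems of \cite{PWX}. The four random prefactors there can all be taken equal to $\mathcal C_*$. With $r=\sqrt T/\varepsilon$, the weights in the error bounds there are
\[
\max\{2,\mu_d(r)\}\ge1\qquad\text{and}\qquad\max\{4\ln2,\mu_d(r)\ln(2+r)\}\ge\ln(2+r),
\]
where, for $r>2$, $\mu_2(r)=\ln^{3/4}(2+r)$ and $\mu_d(r)=1$ if $d>2$. Thus \eqref{exp0}--\eqref{exp2} are stronger when $d=2$.

\subsection{Proof strategy and main ingredients}

\noindent
Take $\varepsilon=1$. Write $\Gamma$ and $\bar\Gamma$ for the two kernels, $E=\Gamma-\bar\Gamma$ for their difference, and $\circ$ for composition over consecutive time intervals. Sizes below are measured relative to $G_T$.

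\paragraph{Smooth data.}
The kernel $E\circ\bar\Gamma$ is the homogenization error for a Cauchy problem with smooth initial datum. If $\bar\Gamma$ runs for a time $\tau\in[\sqrt T,T/2]$, Duhamel's formula shows that this error has size $\tau^{-1/2}$. The same computation gives the gradient expansion for smooth data.

\paragraph{Kernel expansion.}
The choice $\tau=\sqrt T$ yields the rough bound $T^{-1/4}$ for $E$. Splitting at the midpoint, we have
\[
E=E\circ\bar\Gamma+\bar\Gamma\circ E+E\circ E.
\]
The first two terms are errors for smooth data and have size $T^{-1/2}$. The last is quadratic, so the rough bound gives $T^{-1/2}$ for it too.

\paragraph{Gradient and mixed-derivative expansions.}
These follow from the two identities
\[
\nabla_x\Gamma=\nabla_x\Gamma\circ\bar\Gamma+\nabla_x\Gamma\circ E,\qquad
\nabla_x\nabla_y\Gamma=\nabla_x\Gamma\circ\nabla_y\Gamma.
\]

\subsection{Notation}

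\begin{enumerate}
\item Repeated indices are summed. Constants in $\lesssim$ depend only on $d,\lambda,\Lambda,\alpha$ and, in moment estimates, on $\lambda_1,\lambda_2,p$. Moment estimates are asserted for every $p<\infty$, so H\"older's inequality can be used freely.

\item We write $(u)_r:=\fint_{Q_r}u$, $\|u\|_{Q}:=(\fint_Q|u|^2)^{1/2}$, $\osc_ru:=\|u-(u)_r\|_{Q_r}$, and $\dist(z):=|x|+|t|^{1/2}$.

\item Since $\Gamma_\varepsilon(z;z')=\varepsilon^{-d}\Gamma_1(z/\varepsilon;z'/\varepsilon)$, it suffices to treat $\varepsilon=1$. From now on $\Gamma:=\Gamma_1$, and
\[
L:=\partial_t-\nabla\cdot a\nabla,\quad L^*:=-\partial_t-\nabla\cdot a^*\nabla,\quad X_j:=x_j+\phi_j,\quad X_j^*:=x_j+\phi_j^*.
\]
Thus $LX_j=0$ and $L^*X_j^*=0$.

\item The field $a^*(x,-t)$ satisfies every assumption that $a$ does. Each statement about $L$ therefore has a counterpart for $L^*$, which we call its \emph{adjoint version}.

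\item For systems, the kernels and correctors are matrices, and the constants also depend on the number of equations. In the expansions, $\nabla X_i$ multiplies $\Gamma_0$ from the left and the transpose of $\nabla X_j^*$ multiplies it from the right.
\end{enumerate}

\section{Scale-invariant estimates}\label{sec:2}

\noindent
Besides Caccioppoli's inequality, we use two classical facts.
\begin{enumerate}
\item[(a)] If $\partial_tv=\nabla\cdot H$ in $Q_1$, then $\osc_1v\lesssim\|(\nabla v,H)\|_{Q_1}$. A family of such functions with $(v,\nabla v,H)$ bounded in $L^2(Q_1)$ is precompact in $L^2(Q_1)$ (Poincar\'e, Aubin--Lions).
\item[(b)] If $[a]_{C^{\alpha,\alpha/2}(Q_1)}\le1$ and $Lu=0$ in $Q_1$, then $\|(u,\nabla u)\|_{C^{\alpha,\alpha/2}(Q_{1/2})}\lesssim\|u\|_{Q_1}$ (Schauder; see \cite{Schlag}).
\end{enumerate}
Put $\ell(z):=(1+[a]_{C^{\alpha,\alpha/2}(Q_1(z))})^{-1/\alpha}$. By \eqref{reg}, $1/\ell$ has all moments. Applying (b) at the scale $\min\{R,\ell(z)\}$, we find that every solution in $Q_R(z)$ satisfies
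\begin{equation}\label{local}
|u(z)|+R|\nabla u(z)|\lesssim\big(1+R/\ell(z)\big)^{\frac{d+4}2}\|u\|_{Q_R(z)}.
\end{equation}
We also record that if $Lu=0$ and $L^*v=0$, then, in distributions,
\begin{equation}\label{cons}
\partial_t(uv)=\nabla\cdot(v\,a\nabla u-u\,a^*\nabla v),\qquad
\tfrac12\partial_tu^2=\nabla\cdot(u\,a\nabla u)-\nabla u\cdot a\nabla u.
\end{equation}

Let $q_{ij}:=\bar a_{ij}-(a\nabla X_j)_i$, so that $\partial_t\phi_j=-\partial_iq_{ij}$, and let $q^*$ be its adjoint version. We measure the distance to the homogenized equation at scale $R$ by
\[
\delta(R):=\frac1R\osc_R(\phi,\phi^*)+\sup_\eta\Big|\int_{Q_1}(q,q^*)(Rx,R^2t)\,\eta(x,t)\,dx\,dt\Big|,
\]
where $\eta$ ranges over $C_0^1(Q_1)$ with $|\nabla\eta|+|\partial_t\eta|\le1$. The next lemma is standard.

\begin{lemma}[qualitative theory]\label{lem:qual}
Suppose that the ensemble is ergodic. Almost surely, $\delta(R)\to0$ as $R\to\infty$, simultaneously for all translates of $a$. Moreover,
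\begin{equation}\label{abar}
\langle a^*\nabla X_i^*\rangle=\bar a^*e_i,\qquad
\lambda|\xi|^2\le\xi\cdot\bar a\xi,\qquad|\bar a\xi|^2\le K\,\xi\cdot\bar a\xi.
\end{equation}
\end{lemma}

\begin{proof}
By the ergodic theorem, $(\nabla\phi,q)(Rx,R^2t)\rightharpoonup0$ in $L^2_{\rm loc}$ almost surely. A fixed translation of $a$ shifts these rescaled fields by a vector tending to zero, so it does not affect the convergence. The functions $\eta$ form a precompact subset of $L^2(Q_1)$, so the supremum in $\delta(R)$ tends to zero. By (a), the functions $R^{-1}(\phi(Rx,R^2t)-(\phi)_R)$ are precompact in $L^2(Q_1)$. Any limit has zero mean and zero derivatives, hence vanishes. The adjoint version completes the proof that $\delta(R)\to0$.

After rescaling and centering, $X_j$ and $X_j^*$ therefore converge strongly to $x_j$, and their fluxes converge weakly to their expectations. The first identity in \eqref{cons}, with $u=X_j$ and $v=X_i^*$, becomes
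\[
0=\nabla\cdot\big(x_i\bar ae_j-x_j\langle a^*\nabla X_i^*\rangle\big)
\]
in the limit. This is the first claim in \eqref{abar}. The second identity, with $u=X_j\xi_j$, gives
\[
\xi\cdot\bar a\xi=\langle\nabla u\cdot a\nabla u\rangle\ge\lambda\langle|\nabla u|^2\rangle.
\]
The other two claims follow by Jensen's inequality, since $\xi=\langle\nabla u\rangle$ and $\bar a\xi=\langle a\nabla u\rangle$.
\end{proof}

The last computation, applied to the difference of two correctors, also shows that $\nabla\phi$ is unique. We now quote the part of \cite[Theorem 1.1]{GX} that we need. Write $MF(z):=\fint_{Q_1(z)}F$. Our $\theta_{ij}$ is denoted by $\sigma_{(d+1)ij}$ in \cite{GX}.

\begin{lemma}[extended correctors \cite{GX}]\label{lem:GX}
Suppose that \eqref{sg} holds. There are random fields $\sigma_{kij}$ and $\theta_{ij}$, $1\le i,j,k\le d$, such that
\begin{equation}\label{pot}
q_{ij}=\partial_k\sigma_{kij}+\partial_t\theta_{ij}
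\end{equation}
in distributions and, for all $z\in\R^{d+1}$,
\begin{align*}
\big\|\,\|(\nabla\phi,\nabla\theta)\|_{Q_1(z)}\big\|_p+\|M(\phi,\sigma)(z)-M(\phi,\sigma)(0)\|_p&\lesssim1,\\
\|M\theta(z)-M\theta(0)\|_p&\lesssim\ln^{3/4}(2+\dist(z)).
\end{align*}
\end{lemma}

The logarithm is absent for $d>2$, but we need much less than this.

\begin{corollary}[pointwise bounds]\label{cor:pt}
Suppose that \eqref{sg} holds. The fields $\phi$, $\sigma$, $\theta$ can be chosen so that \eqref{pot} holds, $\phi(0)=0$, the fields $\phi,\nabla\phi,\sigma,\theta,\nabla\theta$ are continuous, and
\begin{equation}\label{pt}
\|(\phi,\nabla\phi,\sigma,\nabla\theta)(z)\|_p\lesssim1,\qquad\|\theta(z)\|_p\lesssim(1+\dist(z))^{1/2}.
\end{equation}
Moreover, $\|\delta(R)\|_p\lesssim R^{-1}$ for $R\ge1$.
\end{corollary}

\begin{proof}
By (b), $\phi$, $\nabla\phi$, and $q$ are continuous. Applying \eqref{local} and (a) to $X_j-MX_j(z)$ gives
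\[
|\phi(z)-M\phi(z)|+|\nabla\phi(z)|\lesssim\ell(z)^{-\frac{d+4}2}\big(1+\|\nabla\phi\|_{Q_1(z)}\big).
\]
After subtracting $\phi(0)$ from $\phi$, we obtain $\|(\phi,\nabla\phi,q)(z)\|_p\lesssim1$.

Let $M'q(x,t):=\fint_{B_1(x)}q(\cdot,t)$, and set
\[
S_k(x,t):=-\fint_{B_1}\int_0^1\xi_k\,q(x+\rho\xi,t)\,d\rho\,d\xi,\qquad
\Theta(x,t):=-\fint_{-1}^1\int_0^1s\,M'q(x,t+\rho s)\,d\rho\,ds.
\]
Then $\partial_kS_k=q-M'q$ and $\partial_t\Theta=M'q-Mq$. Since $\nabla M'q$ is an integral of $q$ over a unit sphere, each of $S,\Theta,\nabla\Theta$ is a convolution of $q$ with a finite, compactly supported measure. They are thus continuous and have bounded moments. Replacing $\sigma$ by $M\sigma-M\sigma(0)+S$ and $\theta$ by $M\theta-M\theta(0)+\Theta$ preserves \eqref{pot} and gives \eqref{pt}.

Finally, integration by parts in \eqref{pot} bounds the contribution of $(\phi,q)$ to $\delta(R)$ by a multiple of
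\[
R^{-1}\|(\phi,\sigma)\|_{Q_R}+R^{-2}\|\theta\|_{Q_R}.
\]
By \eqref{pt}, its moments are $\lesssim R^{-1}$. The adjoint version controls $(\phi^*,q^*)$.
\end{proof}

\begin{lemma}[one-step improvement]\label{lem:step}
There are $\delta_0\in(0,1]$, $C_0<\infty$, and a dyadic number $\vartheta\le1/4$, depending only on $d,\lambda,\Lambda$, with the following property. If $\delta(R)\le\delta_0$ and $Lu=0$ in $Q_R$, then there is $\xi\in\R^d$ such that
\[
R|\xi|\le C_0\osc_Ru,\qquad\osc_{\vartheta R}(u-X_j\xi_j)\le\tfrac\vartheta2\osc_Ru.
\]
\end{lemma}

\begin{proof}
Rescale to $R=1$. By interior regularity for constant coefficients, there is $C_0$ such that any solution of $\partial_t\bar u=\nabla\cdot\bar a\nabla\bar u$ in $Q_{1/2}$ with $\int_{Q_{1/2}}\bar u^2\le|Q_1|$ satisfies
\[
|\nabla\bar u(0)|\le C_0,\qquad\osc_\vartheta\big(\bar u-x\cdot\nabla\bar u(0)\big)\le C_0\vartheta^2\quad\text{for }\vartheta\le1/4.
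\]
Fix a dyadic $\vartheta\le1/4$ with $C_0\vartheta\le1/4$.

Suppose that no $\delta_0$ works. Then there are fields $a_n$ with $\delta_n(1)\to0$, and solutions $u_n$ with $(u_n)_1=0$ and $\|u_n\|_{Q_1}=1$, for which the conclusion fails. The ensemble may depend on $n$; by \eqref{abar} we may assume that $\bar a_n\to\bar a$. Normalize $X_{n,i}$ and $X_{n,i}^*$ to have zero mean on $Q_1$, so that both converge to $x_i$ in $L^2(Q_1)$.

By Caccioppoli's inequality, $\nabla u_n$ and $\nabla X^*_{n,i}$ are bounded in $L^2(Q_{1/2})$. Also, $q_n^*\to0$ in distributions. Using (a) and passing to a subsequence, we have
\[
u_n\to\bar u,\qquad a_n\nabla u_n\rightharpoonup H,\qquad a_n^*\nabla X_{n,i}^*\rightharpoonup\bar a^*e_i\qquad\text{in }L^2(Q_{1/2}).
\]
The equation for $u_n$ and the first identity in \eqref{cons}, with $v=X_{n,i}^*$, give
\[
\partial_t\bar u=\nabla\cdot H,\qquad\partial_t(x_i\bar u)=\nabla\cdot(x_iH-\bar u\,\bar a^*e_i).
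\]
Subtracting $x_i$ times the first equation from the second shows that $H=\bar a\nabla\bar u$. Hence, with $\xi=\nabla\bar u(0)$,
\[
\osc_\vartheta(u_n-X_{n,j}\xi_j)\to\osc_\vartheta(\bar u-x\cdot\xi)\le\vartheta/4,
\]
a contradiction.
\end{proof}

Let $\chi_*(0)$ be the least $2^n$, $n\ge0$, such that $\delta(2^k)\le\delta_0$ for all $k\ge n$. Define $\chi_*(z)$ by translation, and set
\[
\mathcal C_*(z):=\big(\chi_*(z)/\ell(z)\big)^{\frac{d+4}2}.
\]

\begin{proposition}[quenched Lipschitz estimate]\label{prop:lip}
Suppose that the ensemble is ergodic. Almost surely, $\mathcal C_*$ is finite everywhere, and for all $z$ and $R>0$, every solution of $Lu=0$ or $L^*u=0$ in $Q_R(z)$ satisfies
\begin{equation}\label{lip}
|u(z)|+R|\nabla u(z)|\lesssim\mathcal C_*(z)\|u\|_{Q_R(z)}.
\end{equation}
If \eqref{sg} holds, then $\|\mathcal C_*(z)\|_p\lesssim1$.
\end{proposition}

\begin{proof}
Finiteness follows from Lemma \ref{lem:qual}. Under \eqref{sg}, Corollary \ref{cor:pt} gives
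\[
\mathbb P(\chi_*>2^n)\le\sum_{k\ge n}\mathbb P(\delta(2^k)>\delta_0)\lesssim2^{-np}
\]
for every $p$, and the moment bound follows.

The definition of $\mathcal C_*$ is symmetric in $L$ and $L^*$, so it suffices to prove \eqref{lip} for $L$. We may assume that $z=0$, that $R$ is dyadic, and that $\|u\|_{Q_R}=1$. If $R\le\chi_*$, use \eqref{local}. Otherwise, put $R_k:=\vartheta^kR$ and let $n$ be the last index with $R_n\ge\chi_*$. Iterating Lemma \ref{lem:step} produces vectors $\xi^k$ such that, for $0\le k\le n$,
\[
|\xi^k|\le C_02^{-k}R^{-1},\qquad\osc_{R_k}\Big(u-\sum_{l<k}X_j\xi_j^l\Big)\le(\vartheta/2)^k.
\]
Since $\delta(R_k)\le1$, we have $\osc_{R_k}X_j\le2R_k$. It follows that
\[
\osc_{R_k}u\lesssim\vartheta^k=R_k/R\qquad(0\le k\le n).
\]
Summing the resulting bounds $|(u)_{R_{k+1}}-(u)_{R_k}|\lesssim\vartheta^k$ gives $|(u)_{R_n}|\lesssim1$. Finally, $R_n<\chi_*/\vartheta$, so \eqref{local} applied to $u-(u)_{R_n}$ yields
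\[
|u(0)-(u)_{R_n}|+R_n|\nabla u(0)|\lesssim\mathcal C_*(0)R_n/R.
\]
This proves \eqref{lip}.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}

\noindent
Let $P_{t,s}$ be the solution operator of $L$ on $L^2(\R^d)$. Let $\psi$ be bounded and Lipschitz on $\R^d$, with $|\nabla\psi|\le\gamma$.

\textbf{Step 1.} The weighted energy estimate. By \eqref{ell}, $|a\xi|^2\le K\xi\cdot a\xi$. Hence $u=P_{\cdot,s}f$ satisfies
\[
\frac12\frac d{dt}\int e^{2\psi}u^2\le\int e^{2\psi}\big(2\gamma|u||a\nabla u|-K^{-1}|a\nabla u|^2\big)\le K\gamma^2\int e^{2\psi}u^2,
\]
and therefore
\begin{equation}\label{davies}
\|e^\psi P_{t,s}f\|_{L^2}\le e^{K\gamma^2(t-s)}\|e^\psi f\|_{L^2}.
\end{equation}
By duality, the same bound holds for the adjoint of $P_{t,s}$.

\textbf{Step 2.} Estimates at one endpoint. Let $r<t$ and $R=\sqrt{t-r}$. Apply \eqref{lip} to $P_{\cdot,r}f$ in $Q_R(z)$, and use \eqref{davies} up to time $r+2R^2$. For $b\in\{0,1\}$ this gives
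\[
e^{\psi(x)}|\nabla^bP_{t,r}f(x)|\lesssim\mathcal C_*(z)R^{-\frac d2-b}e^{\gamma R+2K\gamma^2R^2}\|e^\psi f\|_{L^2}.
\]
Since $\gamma R\le K\gamma^2R^2+(4K)^{-1}$, taking the supremum over $f$ yields
\begin{equation}\label{end1}
\big\|e^{\psi(x)-\psi}\,\nabla_x^b\Gamma(z;\cdot,r)\big\|_{L^2}\lesssim\mathcal C_*(z)(t-r)^{-\frac d4-\frac b2}e^{3K\gamma^2(t-r)}.
\end{equation}
The adjoint version, with the weight $-\psi$, reads
\begin{equation}\label{end2}
\big\|e^{\psi-\psi(y)}\,\nabla_y^{b'}\Gamma(\cdot,r;z')\big\|_{L^2}\lesssim\mathcal C_*(z')(r-s)^{-\frac d4-\frac{b'}2}e^{3K\gamma^2(r-s)}.
\end{equation}

\textbf{Step 3.} Composition. By (b), the maps $x\mapsto\Gamma(z;\cdot,r)$ and $y\mapsto\Gamma(\cdot,r;z')$ are $C^1$ with values in $L^2$. Thus $P_{t,s}=P_{t,r}P_{r,s}$ gives the Chapman--Kolmogorov identity
\begin{equation}\label{CK}
\nabla_x^b\nabla_y^{b'}\Gamma(z;z')=\int_{\R^d}\nabla_x^b\Gamma(z;\xi,r)\,\nabla_y^{b'}\Gamma(\xi,r;z')\,d\xi\qquad(s<r<t).
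\end{equation}
Take $r=(s+t)/2$ and $\psi(\xi)=\gamma\min\{|\xi-y|,|x-y|\}$. By \eqref{end1}, \eqref{end2}, and the Cauchy--Schwarz inequality,
\[
|\nabla_x^b\nabla_y^{b'}\Gamma(z;z')|\lesssim\mathcal C_*(z)\mathcal C_*(z')\,T^{-\frac{d+b+b'}2}e^{3K\gamma^2T-\gamma|x-y|}.
\]
The choice $\gamma=|x-y|/(6KT)$ proves \eqref{quenched}. The remaining assertions follow from Proposition \ref{prop:lip} and H\"older's inequality.\qed

\medskip
We record two consequences of the proof. First, by \eqref{abar} it applies to $\bar a$. For constant coefficients, interior estimates of every order replace \eqref{lip}, so that
\begin{equation}\label{hom}
|\partial_t^n\nabla_x^k\Gamma_0(z;z')|\lesssim_{n,k}T^{-n-\frac k2}G_T^0(x-y)\qquad(n,k\ge0).
\end{equation}

Second, suppose that $Lu=0$ in $\R^{d+1}$ and that $e^{-|x|}(u,\nabla u)$ is square integrable on every finite time slab. Then
\begin{equation}\label{rep}
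\nabla^bu(z)=\int_{\R^d}\nabla_x^b\Gamma(z;\xi,r)\,u(\xi,r)\,d\xi\qquad(r<t,\ b\in\{0,1\}).
\end{equation}
Indeed, Step 1 is valid for such solutions with $\psi=-|x|$. Hence $u-P_{\cdot,r}(\mathbf 1_{B_N}u(\cdot,r))$ tends to zero in $L^2(Q_{\sqrt{t-r}}(z))$ as $N\to\infty$. By \eqref{lip}, its value and gradient at $z$ tend to zero, and the integrals converge absolutely by \eqref{end1}. Formula \eqref{rep} applies to constants and, under \eqref{sg}, almost surely to $X_j$ by \eqref{pt}.

\section{The expansion for smooth data}\label{sec:4}

\noindent
From now on we assume \eqref{sg}. We regard
\[
\Gamma_{t,s}:=\Gamma(\cdot,t;\cdot,s),\qquad\bar\Gamma_{t,s}:=\Gamma_0(\cdot,t;\cdot,s),\qquad E_{t,s}:=\Gamma_{t,s}-\bar\Gamma_{t,s}
\]
as functions of $(x,y)$. The expected leading terms of the two gradients are
\[
D_{t,s}:=\nabla X_i(x,t)\,\partial_{x_i}\bar\Gamma_{t,s},\qquad D^*_{t,s}:=\partial_{y_j}\bar\Gamma_{t,s}\,\nabla X_j^*(y,s).
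\]
For random kernels, put $(F_1\circ F_2)(x,y):=\int F_1(x,\xi)F_2(\xi,y)\,d\xi$. We write
\[
F=O_T(c)\quad\text{if}\quad\|F(x,y)\|_p\lesssim c\,G_T(x-y)\quad\text{for all }x,y\text{ and all }p<\infty.
\]
Since $G_{T_1}*G_{T_2}=(\pi/\kappa)^{d/2}G_{T_1+T_2}$, the inequalities of Minkowski and H\"older give
\begin{equation}\label{rule}
O_{T_1}(c_1)\circ O_{T_2}(c_2)=O_{T_1+T_2}(c_1c_2).
\end{equation}
No independence is needed here. Also, since $|x+x'|^2\ge\frac12|x|^2-|x'|^2$,
\begin{equation}\label{shift}
G^0_h(x+x')\lesssim G_T(x)\,e^{\kappa_0|x'|^2/T}\qquad(T/2\le h\le T).
\end{equation}

\begin{proposition}[smooth data]\label{prop:smooth}
Let $T=t-s\ge4$ and $r=s+\tau$, where $\sqrt T\le\tau\le T/2$. Then
\begin{equation}\label{sm0}
E_{t,r}\circ\bar\Gamma_{r,s}=O_T(\tau^{-1/2}).
\end{equation}
If $\tau=T/2$, then also
\begin{equation}\label{sm1}
\nabla_x\Gamma_{t,r}\circ\bar\Gamma_{r,s}-D_{t,s}=O_T(T^{-1}\ln T).
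\end{equation}
\end{proposition}

\begin{proof}
By stationarity, we may place the observation point at the origin, so that $s=-T$ and $r=\tau-T$. This frees the letters $(x,t)$ for use as integration variables. Fix $y$ and $b\in\{0,1\}$, and put
\[
\bar u(x,t):=\Gamma_0(x,t;y,-T),\qquad V(x,t):=\nabla^b\Gamma(0;x,t),
\]
where $\nabla^b$ acts on the observation point. By \eqref{CK}, $V$ is an energy solution of $L^*V=0$ on each compact time interval in $(-\infty,0)$. By \eqref{annealed},
\begin{equation}\label{V}
\|V(x,t)\|_p+|t|^{1/2}\|\nabla V(x,t)\|_p\lesssim|t|^{-b/2}G^0_{|t|}(x).
\end{equation}

\textbf{Step 1.} Duhamel's formula. With the fields of Corollary \ref{cor:pt}, define
\[
w:=\bar u+\phi_j\partial_j\bar u-\theta_{ij}\partial_{ij}\bar u,\qquad
w_0:=\bar u(0)+X_j\partial_j\bar u(0).
\]
We use the two-scale expansion $w$ up to time $-1$, and the exact solution $w_0$ afterwards. This keeps every integral away from the singularity of $V$.

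The flux of $\bar u+\phi_j\partial_j\bar u$ has components $(\bar a_{kj}-q_{kj})\partial_j\bar u+a_{kl}\phi_j\partial_{lj}\bar u$. Since $\partial_t\phi_j=-\partial_kq_{kj}$ and $\partial_t\bar u=\bar a_{kj}\partial_{kj}\bar u$, we get
\[
L(\bar u+\phi_j\partial_j\bar u)=q_{ij}\partial_{ij}\bar u+\phi_j\partial_t\partial_j\bar u-\partial_k(a_{kl}\phi_j\partial_{lj}\bar u).
\]
Insert \eqref{pot} and subtract $L(\theta_{ij}\partial_{ij}\bar u)$. The terms containing $\partial_t\theta$ cancel, and $Lw=\nabla\cdot f+g$ with
\begin{equation}\label{fg}
\begin{aligned}
f_k&:=\sigma_{kij}\partial_{ij}\bar u-a_{kl}\phi_j\partial_{lj}\bar u+a_{kl}\partial_l(\theta_{ij}\partial_{ij}\bar u),\\
g&:=\phi_j\partial_t\partial_j\bar u-\sigma_{kij}\partial_{kij}\bar u-\theta_{ij}\partial_t\partial_{ij}\bar u.
\end{aligned}
\end{equation}

Because $\phi(0)=0$, we have $w_0(0)=\bar u(0)$ and $\nabla w_0(0)=\nabla X_j(0)\partial_j\bar u(0)$. So, up to sign, the left-hand sides of \eqref{sm0} and \eqref{sm1} at $(0,y)$ are the cases $b=0$ and $b=1$ of
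\[
I:=\nabla^bw_0(0)-\int_{\R^d}(V\bar u)(\cdot,r).
\]
By \eqref{rep}, $\nabla^bw_0(0)=\int(Vw_0)(\cdot,-1)$. By \eqref{pt} and \eqref{hom}, the functions $w,\nabla w,f,g$ almost surely belong to $L^2(\R^d\times(r,-1))$. We may therefore test the equation for $w$ with $V$, and obtain
\begin{equation}\label{duh}
\begin{aligned}
I&=\int_{\R^d}\big(V(w_0-w)\big)(\cdot,-1)+\int_{\R^d}\big(V(w-\bar u)\big)(\cdot,r)+\int_r^{-1}\!\!\int_{\R^d}(Vg-\nabla V\cdot f)\\
&=:I_1+I_2+I_3.
\end{aligned}
\end{equation}

\textbf{Step 2.} The term $I_1$. At the point $(x,-1)$,
\[
w-w_0=\big[\bar u-\bar u(0)-x\cdot\nabla\bar u(0)\big]+\phi_j\big[\partial_j\bar u-\partial_j\bar u(0)\big]-\theta_{ij}\partial_{ij}\bar u.
\]
By \eqref{hom} and \eqref{shift}, on $\overline B_{|x|}\times[-1,0]$ we have
\[
|\nabla^2\bar u|+|\partial_t\bar u|+|\partial_t\nabla\bar u|\lesssim T^{-1}G_T(y)e^{\kappa_0|x|^2/T}.
\]
Taylor's formula, \eqref{pt}, and $T\ge4$ give
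\[
\|(w-w_0)(x,-1)\|_p\lesssim T^{-1}G_T(y)(1+|x|)^2e^{\kappa_0|x|^2/4}.
\]
Since $\|V(x,-1)\|_p\lesssim e^{-\kappa_0|x|^2}$, it follows that $\|I_1\|_p\lesssim T^{-1}G_T(y)$.

\textbf{Step 3.} The terms $I_2$ and $I_3$. Let $r\le t\le-1$, and put $h:=t+T$ and $\omega(x):=1+|x|/\sqrt T$. Since $h\ge\tau\ge\sqrt T$, \eqref{pt} gives
\[
\|\theta(x,t)\|_p\lesssim T^{1/4}\omega(x)\le h^{1/2}\omega(x).
\]
In each of $w-\bar u$, $f$, and $g$, the field $\theta$ multiplies a derivative of $\bar u$ whose parabolic order is one higher than in the other terms. This compensates for the factor $h^{1/2}$, and \eqref{pt} and \eqref{hom} yield
\[
h^{1/2}\|(w-\bar u)(x,t)\|_p+h\|f(x,t)\|_p+h^{3/2}\|g(x,t)\|_p\lesssim\omega(x)\,G_h(x-y).
\]
As $|t|=T-h\le T$, we have $\omega G^0_{|t|}\lesssim G_{T-h}$. Using \eqref{V} and convolving the Gaussians, we conclude that
\[
\|I_2+I_3\|_p\lesssim G_T(y)\bigg\{\frac1{T^{b/2}\tau^{1/2}}+\int_\tau^{T-1}\Big(\frac1{(T-h)^{b/2}h^{3/2}}+\frac1{(T-h)^{(b+1)/2}h}\Big)dh\bigg\}.
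\]
If $b=0$, the expression in braces is $\lesssim\tau^{-1/2}$; for its last term, use $h^{-1}\le\tau^{-1/2}h^{-1/2}$ and $\int_0^T(h(T-h))^{-1/2}dh=\pi$. If $b=1$ and $\tau=T/2$, it is $\lesssim T^{-1}\ln T$. Together with Step 2, this proves \eqref{sm0} and \eqref{sm1}.
\end{proof}

\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}}\label{sec:5}

\noindent
Let $T=t-s$ and $m=(s+t)/2$. By \eqref{annealed}, \eqref{hom}, and \eqref{pt},
\begin{equation}\label{triv}
E_{t,s}=O_T(1),\qquad\big(\nabla_x\Gamma_{t,s},\nabla_y\Gamma_{t,s},D_{t,s},D^*_{t,s}\big)=O_T(T^{-1/2}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:2}}

\noindent
For $T\le4$, the estimates \eqref{rough}, \eqref{sharp}, and \eqref{grad} below all follow from \eqref{triv}. We may therefore assume $T\ge4$ when proving each of them.

\textbf{Step 1.} A rough estimate:
\begin{equation}\label{rough}
E_{t,s}=O_T(T^{-1/4}).
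\end{equation}
Take $\tau=\sqrt T$ and $r=s+\tau$. By \eqref{CK} for $\Gamma$ and $\Gamma_0$,
\[
E_{t,s}=E_{t,r}\circ\bar\Gamma_{r,s}+\Gamma_{t,r}\circ E_{r,s}.
\]
The first term is $O_T(T^{-1/4})$ by \eqref{sm0}. For the second, the adjoint version of \eqref{rep}, applied to constants, shows that $\int E_{r,s}(\xi,y)\,d\xi=0$. Thus
\[
(\Gamma_{t,r}\circ E_{r,s})(x,y)=\int_{\R^d}\big(\Gamma_{t,r}(x,\xi)-\Gamma_{t,r}(x,y)\big)E_{r,s}(\xi,y)\,d\xi.
\]
Integrating the gradient bound \eqref{annealed} along the segment from $y$ to $\xi$, and using \eqref{shift}, we get
\[
\|\Gamma_{t,r}(x,\xi)-\Gamma_{t,r}(x,y)\|_p\lesssim\frac{|\xi-y|}{\sqrt T}\,G_T(x-y)\,e^{\kappa_0|\xi-y|^2/T}.
\]
Moreover, $\|E_{r,s}(\xi,y)\|_p\lesssim G^0_\tau(\xi-y)$ by \eqref{annealed} and \eqref{hom}. Since $\tau\le T/2$,
\[
\|(\Gamma_{t,r}\circ E_{r,s})(x,y)\|_p\lesssim\frac{G_T(x-y)}{\sqrt T}\int_{\R^d}|\xi|\,G_\tau(\xi)\,d\xi\lesssim\sqrt{\frac\tau T}\,G_T(x-y).
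\]
As $\sqrt{\tau/T}=T^{-1/4}$, this proves \eqref{rough}.

\textbf{Step 2.} The kernel expansion. Substituting $\Gamma=\bar\Gamma+E$ into \eqref{CK} at the midpoint gives
\[
E_{t,s}=E_{t,m}\circ\bar\Gamma_{m,s}+\bar\Gamma_{t,m}\circ E_{m,s}+E_{t,m}\circ E_{m,s}.
\]
The first term is $O_T(T^{-1/2})$ by \eqref{sm0} with $\tau=T/2$. So is the second, by the adjoint version of \eqref{sm0}; here we use that the adjoint problem has homogenized matrix $\bar a^*$, by \eqref{abar}. The third is $O_T(T^{-1/4}\cdot T^{-1/4})$ by \eqref{rough} and \eqref{rule}. Hence
\begin{equation}\label{sharp}
E_{t,s}=O_T(T^{-1/2}),
\end{equation}
which is \eqref{exp0}.

\textbf{Step 3.} The gradient expansion. Again by \eqref{CK},
\[
\nabla_x\Gamma_{t,s}-D_{t,s}=\big(\nabla_x\Gamma_{t,m}\circ\bar\Gamma_{m,s}-D_{t,s}\big)+\nabla_x\Gamma_{t,m}\circ E_{m,s}.
\]
The first term is $O_T(T^{-1}\ln T)$ by \eqref{sm1}. The second is $O_T(T^{-1})$ by \eqref{triv}, \eqref{sharp}, and \eqref{rule}. Together with the adjoint version, this gives
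\begin{equation}\label{grad}
\big(\nabla_x\Gamma_{t,s}-D_{t,s},\ \nabla_y\Gamma_{t,s}-D^*_{t,s}\big)=O_T\big(T^{-1}\ln(2+\sqrt T)\big),
\end{equation}
which is \eqref{exp1}.\qed

\subsection{Proof of Theorem \ref{thm:3}}

\noindent
The corrector factors in $D_{t,m}$ and $D^*_{m,s}$ depend only on the endpoints $z$ and $z'$. The Chapman--Kolmogorov identity for $\Gamma_0$ therefore gives
\[
D_{t,m}\circ D^*_{m,s}=\nabla X_i(z)\otimes\nabla X_j^*(z')\,\partial_{x_i}\partial_{y_j}\bar\Gamma_{t,s}.
\]
Since $\partial_{y_j}\bar\Gamma=-\partial_{x_j}\bar\Gamma$, it follows from \eqref{CK} that
\begin{align*}
\mathcal E_1&=\nabla_x\Gamma_{t,m}\circ\nabla_y\Gamma_{m,s}-D_{t,m}\circ D^*_{m,s}\\
&=(\nabla_x\Gamma_{t,m}-D_{t,m})\circ\nabla_y\Gamma_{m,s}+D_{t,m}\circ(\nabla_y\Gamma_{m,s}-D^*_{m,s}).
\end{align*}
By \eqref{triv}, \eqref{grad}, and \eqref{rule}, both terms are $O_T(T^{-3/2}\ln(2+\sqrt T))$. This is \eqref{exp2}.\qed

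\end{document}
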